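\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\langle #1\rangle_{-}}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Panchenko's representation of the Ghirlanda-Guerra identities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko showed that, under the Ghirlanda-Guerra identities, the law of the overlaps is preserved
by a large family of changes of density. His proof controls the derivatives of all orders of an
interpolating function. We prove the same theorem using only the first derivative, which is seen
to vanish everywhere by summing the Ghirlanda-Guerra identities with binomial coefficients.
The argument also gives the version of the theorem for the weights of a partition.
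\end{abstract}
\vspace{0.5cm}

\section{Introduction and main results.}

Much of what is known about the Gibbs measures of mean-field spin glasses is derived from the
Ghirlanda-Guerra identities \cite{GG}. In \cite{P}, Panchenko recast these identities as an invariance
property, Theorem \ref{Th1} below, and this property soon became the main tool in his proof of the
Parisi ultrametricity conjecture \cite{Ultra}. The purpose of this paper is to give a simpler proof of
Theorem \ref{Th1} in the full generality of \cite{P}. It needs no induction and no estimates on
derivatives, and its only ingredient besides the Ghirlanda-Guerra identities is the power series
of $(1-x)^{-n-1}$.

Throughout, $G$ is a random probability measure supported in the unit ball of a separable Hilbert
space $H$, and the replicas $\sigma^1,\sigma^2,\ldots$ are, given $G$, independent with law $G$.
The brackets $\la\cdot\ra$ stand for integration in the replicas and $\e$ for integration in $G$.
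We write $R_{l,l'}=\sigma^l\cdot\sigma^{l'}$ for the overlaps, $R^m=(R_{l,l'})_{l<l'\leq m}$ for the
array formed by the first $m$ replicas, and $\mu$ for the distribution of $R_{1,2}$ under
$\e G^{\otimes 2}$. The Ghirlanda-Guerra identities require that
\begin{equation}
m\, \e\la f(R^m)\psi(R_{1,m+1})\ra
= \e\la f(R^m)\ra \int\! \psi\,d\mu + \sum_{l=2}^{m}\e\la f(R^m)\psi(R_{1,l})\ra
\label{GG}
\end{equation}
for all $m\geq 2$ and all bounded measurable $f$ and $\psi$. Since the replicas are exchangeable,
this means that under $\e G^{\otimes\infty}$, for each $j\leq m$, the conditional distribution of
$R_{j,m+1}$ given $R^m$ is
\begin{equation}
\frac{1}{m}\Bigl(\mu+\sum_{l\leq m,\, l\neq j}\delta_{R_{j,l}}\Bigr).
\label{GGcond}
\end{equation}
For $m=1$ the array $R^1$ is empty, and (\ref{GGcond}) holds by the definition of $\mu$.

Fix $n\geq 1$ and bounded measurable functions $f_1,\ldots,f_n$ on $\Reals^{n(n-1)/2}\times\Reals$.
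Leaving the dependence on $\sigma^1,\ldots,\sigma^n$ out of the notation, we set
\begin{equation}
F(\sigma)=\sum_{j=1}^n f_j(R^n,\sigma\cdot\sigma^j),\qquad
F_l(\sigma)=F(\sigma)-f_l(R^n,\sigma\cdot\sigma^l)+\int\! f_l(R^n,x)\,d\mu(x)
\label{F}
\end{equation}
for $l\leq n$. The symbol $\av{\cdot}$ denotes the integral in $\sigma$ with respect to $G$, with
$\sigma^1,\ldots,\sigma^n$ held fixed. The following is the main result of \cite{P}, where the
observation that the $f_j$ may depend on $R^n$ is credited to Talagrand.

\begin{theorem}[Panchenko]\label{Th1}
Under (\ref{GG}), every bounded measurable function $\Phi$ of $R^n$ (a constant if $n=1$) satisfies
\begin{equation}
\e\la\Phi\ra=
\e\Bigl\la \frac{\Phi\exp\sum_{l=1}^n F_l(\sigma^l)}{\av{\exp F}^{\,n}}\Bigr\ra.
\label{main}
\end{equation}
\end{theorem}

\noindent
The sum in the numerator is a function of $R^n$,
\begin{equation}
S:=\sum_{l=1}^n F_l(\sigma^l)
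=\sum_{j=1}^n\Bigl(\int\! f_j(R^n,x)\,d\mu(x)+\sum_{l\leq n,\, l\neq j} f_j(R^n,R_{j,l})\Bigr),
\label{S}
\end{equation}
and in terms of
\begin{equation}
\bar F(\sigma)=F(\sigma)-\frac{S}{n}
\label{Fbar}
\end{equation}
the right hand side of (\ref{main}) is $\e\la \Phi\av{e^{\bar F}}^{-n}\ra$. Let us call a function of
$\sigma$ \emph{admissible} if it is a bounded measurable function of $R^n$ and
$(\sigma\cdot\sigma^j)_{j\leq n}$. For example, $\bar F$ is admissible. Theorem \ref{Th1} will follow
by one differentiation from the next statement.

\begin{theorem}\label{Th2}
Under (\ref{GG}), for $\Phi$ as above and every admissible $g$ with $\inf g>0$,
\begin{equation}
\e\Bigl\la \Phi\,\frac{\av{g\bar F}}{\av{g}^{\,n+1}}\Bigr\ra=0.
\label{key}
\end{equation}
\end{theorem}

Let us compare this with earlier work. The proof in \cite{P}, which is also the one given in
\cite{Ultra} and \cite{Intro}, replaces $f_j$ by $tf_j$ and regards the right hand side of
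(\ref{main}) as a function $\varphi(t)$. A formula for $\varphi^{(k)}(t)$ is found by induction on $k$,
and (\ref{GG}) shows that all these derivatives vanish at $t=0$. Factorial bounds on the derivatives
and Taylor's formula then make $\varphi$ constant on a short interval, and the last step is repeated
to cover $[0,1]$. The same scheme had been used for other changes of density in \cite{PGG} and
\cite{Del}. One can trade the bounds and the repetition for a proof that $\varphi$ is analytic, but
the formula for all the derivatives is still needed.

We take from \cite{P} the functions $\varphi$ and $\bar F$, and the way (\ref{GGcond}) is summed over
$j$ in (\ref{sumj}) below. The new step is the direct proof of Theorem \ref{Th2}, which gives
$\varphi'(t)=0$ for every $t$ at once. The identity (\ref{key}) could also be recovered from
Theorem 7 in \cite{P}, but that result is itself deduced from Theorem \ref{Th1}. Here the order is
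reversed, and we obtain it from (\ref{key}) in Section \ref{Sec3}.

The expansion that we use has a precedent in the theory of Dirichlet processes. By (\ref{GGcond}),
given $R^n$, the overlaps $R_{1,n+1},R_{1,n+2},\ldots$ form a P\'olya sequence \cite{BM} whose parameter
$\nu=\mu+\sum_{l=2}^n\delta_{R_{1,l}}$ has total mass $n$. When $f_2=\ldots=f_n=0$, equation
(\ref{main}) therefore amounts to the Cifarelli-Regazzini, or Markov-Krein, identity
$\e(\int e^{f}dP)^{-n}=\exp(-\int f\,d\nu)$ for a Dirichlet process $P$ with parameter $\nu$
(see \cite{CR}, \cite{TVY}), and it is classical to prove the latter by expanding the negative power
in moments (see \cite{DK}). The P\'olya urn contained in (\ref{GG}) was also used recently in Appendix B
of \cite{Potts}, to give a new proof of hierarchical exchangeability. None of these results is
needed below. In particular, we do not compute any moments, and only use a relation between
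consecutive ones.

\section{The invariance principle.}\label{Sec2}

\noindent\textbf{Proof of Theorem \ref{Th2}.}
Let $k\geq 0$ and $m=n+k$. Applying (\ref{GGcond}) to each term of $F(\sigma^{m+1})$ and recalling
(\ref{S}), we find that the conditional expectation under $\e G^{\otimes\infty}$ satisfies
\begin{align}
m\,\e\la F(\sigma^{m+1})\,|\,R^m\ra
&=\sum_{j=1}^n\Bigl(\int\! f_j(R^n,x)\,d\mu(x)+\sum_{l\leq m,\, l\neq j} f_j(R^n,R_{j,l})\Bigr)
\nonumber\\
&=S+\sum_{l=n+1}^{m}F(\sigma^l).
\label{sumj}
\end{align}
Subtracting $mS/n=S+kS/n$ from both sides turns this into
\begin{equation}
(n+k)\,\e\la \bar F(\sigma^{n+k+1})\,|\,R^{n+k}\ra=\sum_{l=n+1}^{n+k}\bar F(\sigma^l).
\label{urn}
\end{equation}
Since (\ref{key}) is homogeneous in $g$, we may assume that $0<c\leq g\leq 1$, so that $u=1-g$ takes
values in $[0,1-c]$. Multiply (\ref{urn}) by $\Phi\, u(\sigma^{n+1})\cdots u(\sigma^{n+k})$, which is a
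bounded function of $R^{n+k}$, and average. Given $G$ and $\sigma^1,\ldots,\sigma^n$, the remaining
replicas are independent with law $G$, and integrating them out gives
\begin{equation}
(n+k)\,\e\bigl\la \Phi\,\av{u}^{k}\,\av{\bar F}\bigr\ra
= k\,\e\bigl\la \Phi\,\av{u}^{k-1}\,\av{u\bar F}\bigr\ra,
\label{rec}
\end{equation}
where the right hand side is zero for $k=0$. Now multiply (\ref{rec}) by $\frac{1}{n+k}\binom{n+k}{n}$
and sum over $k\geq 0$. The coefficients become $\binom{n+k}{n}$ on the left and $\binom{n+k-1}{n}$
on the right, and
$$
\sum_{k\geq 0}\binom{n+k}{n}x^k=\sum_{k\geq 1}\binom{n+k-1}{n}x^{k-1}=\frac{1}{(1-x)^{n+1}}
$$
uniformly in $x\in[0,1-c]$. With $x=\av{u}=1-\av{g}$ we get
$$
\e\Bigl\la \Phi\,\frac{\av{\bar F}}{\av{g}^{\,n+1}}\Bigr\ra
=\e\Bigl\la \Phi\,\frac{\av{u\bar F}}{\av{g}^{\,n+1}}\Bigr\ra .
$$
This is (\ref{key}), because $\bar F-u\bar F=g\bar F$.
\qed

\medskip
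\noindent\textbf{Proof of Theorem \ref{Th1}.}
The two sides of (\ref{main}) are the values at $t=0$ and $t=1$ of
$\varphi(t)=\e\la\Phi\av{e^{t\bar F}}^{-n}\ra$. As $\Phi$ and $\bar F$ are bounded, we can differentiate
under the averages, and
$$
\varphi'(t)=-n\,\e\Bigl\la \Phi\,\frac{\av{e^{t\bar F}\bar F}}{\av{e^{t\bar F}}^{\,n+1}}\Bigr\ra=0
$$
by Theorem \ref{Th2} with $g=e^{t\bar F}$.
\qed

\medskip
\noindent
Equation (\ref{rec}) also explains the exponent in (\ref{main}). It holds for every admissible $u$,
and (\ref{key}) is what one would get from it by taking $u=g$ and a negative number $k=-n$ of
additional replicas, the one value for which the factor $n+k$ vanishes. The binomial series is what
makes this formal substitution rigorous.

\section{An application.}\label{Sec3}

The proof of ultrametricity in \cite{Ultra} uses the invariance in a form that keeps track of the
weights of a partition (Theorem 7 in \cite{P}). Because $g$ is arbitrary in Theorem \ref{Th2}, this
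form comes from the same differentiation. Let $(B_\alpha)_{\alpha\in\A}$ be a finite partition of $H$,
depending on $\sigma^1,\ldots,\sigma^n$, whose indicators $I_{B_\alpha}$ are admissible. Define the
vectors $W=(W_\alpha)_{\alpha\in\A}$ and $W'=(W'_\alpha)_{\alpha\in\A}$ of its weights before and after
the change of density, and the factor $D$ that multiplies $\Phi$ in (\ref{main}), by
\begin{equation}
W_\alpha=G(B_\alpha),\qquad
W'_\alpha=\frac{\av{I_{B_\alpha}e^{F}}}{\av{e^{F}}},\qquad
D=\frac{e^S}{\av{e^{F}}^{\,n}}=\av{e^{\bar F}}^{-n}.
\label{W}
\end{equation}

\begin{theorem}[Panchenko]\label{Th3}
Under (\ref{GG}), every bounded measurable function $\phi$ on $\Reals^{n(n-1)/2}\times\Reals^{|\A|}$
satisfies
\begin{equation}
\e\la\phi(R^n,W)\ra=\e\la D\,\phi(R^n,W')\ra.
\label{weights}
\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
Let $g$ be admissible with $\inf g>0$. By Theorem \ref{Th2} applied to $ge^{t\bar F}$, the function
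$t\mapsto\e\la\Phi\av{ge^{t\bar F}}^{-n}\ra$ has zero derivative, and hence
\begin{equation}
\e\bigl\la\Phi\,\av{g}^{-n}\bigr\ra=\e\bigl\la\Phi\,\av{ge^{\bar F}}^{-n}\bigr\ra.
\label{general}
\end{equation}
For $g=1-\sum_{\alpha}s_\alpha I_{B_\alpha}$ with all $|s_\alpha|<1$, this reads
$$
\e\Bigl\la\Phi\,\Bigl(1-\sum_{\alpha}s_\alpha W_\alpha\Bigr)^{-n}\Bigr\ra
=\e\Bigl\la D\,\Phi\,\Bigl(1-\sum_{\alpha}s_\alpha W'_\alpha\Bigr)^{-n}\Bigr\ra.
$$
Comparing the Taylor coefficients at $s=0$ gives
$\e\la\Phi\prod_\alpha W_\alpha^{k_\alpha}\ra=\e\la D\,\Phi\prod_\alpha (W'_\alpha)^{k_\alpha}\ra$
for all integers $k_\alpha\geq 0$, so (\ref{weights}) holds when $\phi$ is a polynomial. Each side of
(\ref{weights}) is the integral of $\phi$ against a finite measure on the compact set
$[-1,1]^{n(n-1)/2}\times[0,1]^{|\A|}$, and such measures are determined by their moments.
\qed

\end{document}
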